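\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\TL}{\operatorname{TL}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sK}{\mathsf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[The Ariki--Terasoma--Yamada permutation modules]{Extensions and submodules of the Ariki--Terasoma--Yamada permutation modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

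\begin{abstract}
Ryom-Hansen showed that the permutation modules $M_n(\lambda)$ of the Ariki--Terasoma--Yamada tensor space have the same composition factors as the standard modules of the blob algebra. Over an arbitrary field, we compute all Ext groups from standard modules to the $M_n(\lambda)$, from the $M_n(\lambda)$ to costandard modules, and between the $M_n(\lambda)$. The $M_n(\lambda)$ form a full exceptional collection, and we construct a derived duality that takes them to truncated Verma modules for quantum $\mathfrak{sl}_2$. Finally, we describe the submodule lattice of $M_n(\lambda)$ in every characteristic, in terms of two-row permutation modules for symmetric groups.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the tensor space $V^{\otimes n}$ of Ariki, Terasoma and Yamada [ATY], with $\dim V=2$. Ryom-Hansen [RH] proved that it is a module for the blob algebra $b_n=b_n(q,m)$ of Martin and Saleur [MS]. It is a direct sum of permutation modules $M_n(\lambda)$, where $\lambda\in\Lambda_n=\{n,n-2,\dots,-n\}$. The main results of [RH] say that $M_n(\lambda)$ is a dual Specht module, that it equals the standard module $\Delta_n(\lambda)$ in the Grothendieck group, and that it need not be isomorphic to $\Delta_n(\lambda)$.

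\medskip
Over $\mathbb C$ much more is now known, because $M_n(\lambda)$ is a sector of the twisted periodic XXZ spin chain. Morin-Duchesne and Saint-Aubin [MDS] determined when a natural map from the standard module to such a sector is bijective. Pinet and Saint-Aubin [PS] found the Loewy diagrams of all sectors. They also constructed homomorphisms between sectors, and pointed to the description of the full morphism spaces as a further problem. In positive characteristic, the decomposition numbers of $b_n$ were found in [CGM]. Muth, Speyer and Sutton [MuSS] related $M_n(\lambda)$, in its Specht module form, to a classical Schur algebra when $m$ and $(n\pm\lambda)/2$ are all divisible by the order of $q^2$. For the ordinary Temperley--Lieb algebra, the submodule lattices of the cell modules are described in [MSS].

\medskip
We work over any field. The equality in the Grothendieck group amounts to a formula for the alternating sum of the dimensions of the groups $\Ext^i(\Delta_n(\mu),M_n(\lambda))$. In Theorem \ref{std} we compute each of these groups. This tells us exactly when $M_n(\lambda)$ is standard, and it provides a universal property in place of the one shown to fail in [RH]. In Theorem \ref{exc} we deduce that
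$$
\Ext^i_{b_n}(M_n(\lambda),M_n(\mu))\cong
\begin{cases}
k&\text{if }\lambda=\mu,\ i=0,\\
k&\text{if }\lambda>\mu,\ q^{2m+\lambda+\mu}=1,\ i=0,1,\\
0&\text{otherwise.}
\end{cases}
$$
Theorem \ref{verma} explains this formula: there is a duality of derived categories under which the $M_n(\lambda)$ become truncated Verma modules for quantum $\mathfrak{sl}_2$. To our knowledge these three theorems are new even over $\mathbb C$.

\medskip
Unlike these Ext groups, the submodule lattice of $M_n(\lambda)$ depends on the characteristic. In Theorem \ref{lattice} we identify it with the lattice of subrepresentations of an explicit quiver representation. Its spaces are spanned by words in two signs, and its arrows insert or delete signs. In characteristic zero we recover the diagrams of [PS]. In characteristic $p$, the module $M_n(\lambda)$ is built from at most four sections governed by two-row permutation modules for symmetric groups, and at most one further simple module. We do not list the submodules of those permutation modules. For odd $p$ every one of their lattices occurs, so they must enter any answer.

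\medskip
We keep the hypothesis $q^4\ne1$ of [RH] throughout, and in Sections 3 and 4 also the hypothesis $[m]\neq0$. The other restrictions of [RH] are not needed.

\section{Preliminaries}

Let $k$ be a field and let $q,Q\in k^\times$ with $q^4\ne1$. We write $Q=q^m$, where $m$ is just a symbol until Section 5. Put $\kappa=q-q^{-1}$, $[x]=(q^x-q^{-x})/\kappa$, $\lambda_1=q^m/\kappa$ and $\lambda_2=q^{-m}/\kappa$. The algebra $b_n$ has generators $U_0,\dots,U_{n-1}$ and relations
$$
U_0^2=-[m]U_0,\qquad U_1U_0U_1=[m-1]U_1,\qquad U_i^2=-[2]U_i,\qquad U_iU_jU_i=U_i
$$
for $i,j\ge1$ and $|i-j|=1$, with non-adjacent generators commuting. We put $b_0=k$. The $U_i$ with $i\ge1$ generate the Temperley--Lieb algebra $\TL_n$, and we write $k$ for the one-dimensional $\TL_n$-module on which they vanish. Set $g_i=U_i+q$, $X=X_1=U_0+\lambda_1$ and $X_{r+1}=g_rX_rg_r$. The elements $X$ and $g_i$ satisfy the relations of the Ariki--Koike algebra with parameters $q,\lambda_1,\lambda_2$, and the $X_r$ commute.

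\medskip
The space $V^{\otimes n}$ has as basis the words of length $n$ in the letters $1,2$. The element $g_i$ acts on the letters in positions $i,i+1$ by
$$
11\mapsto q\,11,\qquad 22\mapsto q\,22,\qquad 21\mapsto12,\qquad 12\mapsto21+\kappa\,12 .
$$
The element $X$ acts as $g_1^{-1}\cdots g_{n-1}^{-1}\Omega$. Here $\Omega(iw)=\lambda_iq^{a}\,wi$, where $a$ is the number of letters $i$ in $w$. By [ATY] this defines a module for the Ariki--Koike algebra, for arbitrary $\lambda_1,\lambda_2$. Let $\wt(w)$ be the number of $1$s minus the number of $2$s in $w$. Then $M_n(\lambda)$ is the span of the words of weight $\lambda$. We always write $n_1=(n+\lambda)/2$ and $n_2=(n-\lambda)/2$.

For $n\ge2$ let $e=-U_{n-1}/[2]$, so that $eb_ne\cong b_{n-2}$. Let $F$ be the exact functor $N\mapsto eN$, and let $G$ be its left adjoint. By [RH, Corollary 1 and Theorem 2], $M_n(\lambda)$ is a $b_n$-module, and $w\mapsto q^{-1}w12-w21$ gives
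\begin{equation}\label{FM}
FM_n(\lambda)\cong M_{n-2}(\lambda),
\end{equation}
where modules with a label outside $\Lambda_{n-2}$ are zero. (The case $n=2$ is clear.) Both statements rest on matrix identities over $\Z[q^{\pm1},Q^{\pm1},\kappa^{-1}]$. These hold for generic $q$ and infinitely many $Q$, so they hold for all our parameters.

\begin{lemma}\label{U0}
On $V^{\otimes n}$ we have $U_0(2w)=-[m]\,2w$ and
$U_0(1w)=-q^m\sum_{w=u2u'}q^{\wt(u)}\,2u1u'$.
\end{lemma}
\begin{proof}
The operator $g_i^{-1}$ multiplies $11$ and $22$ by $q^{-1}$, and sends $12\mapsto21$ and $21\mapsto12-\kappa\,21$. So $g_1^{-1}\cdots g_{n-1}^{-1}$ carries a final $2$ to the front, which gives $X(2w)=\lambda_2\,2w$. A final $1$ either reaches the front, contributing $\lambda_1\,1w$ to $X(1w)$, or stops behind a letter $2$, which then travels to the front. For $w=u2u'$ the second possibility contributes $-\kappa\lambda_1q^{\wt(u)}\,2u1u'$.
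\end{proof}

Suppose that $[m]\ne0$. We use the following standard facts, see [MW], [CGM] and [RH, Section 4]. The algebra $b_n$ is quasi-hereditary, with standard modules $\Delta_n(\lambda)$ and costandard modules $\nabla_n(\lambda)=\Delta_n(\lambda)^\circledast$. Here $\circledast$ is the duality given by the anti-involution fixing the $U_i$. It fixes the simple modules and commutes with $F$. We have $F\Delta_n(\lambda)\cong\Delta_{n-2}(\lambda)$, and $G\Delta_{n-2}(\lambda)\cong\Delta_n(\lambda)$ for $|\lambda|<n$. The simple modules killed by $F$ are
$$L_\pm=\Delta_n(\pm n)=\nabla_n(\pm n)=M_n(\pm n),$$
and $X$ acts on $L_+$ by $\lambda_1$ and on $L_-$ by $\lambda_2$. The module $\Delta_n(\lambda)$ has dimension $\binom n{n_1}$. It has a basis of half-diagrams with $|\lambda|$ propagating lines, in which the arcs exposed to the left may carry a blob. The algebra $\TL_n$ is quasi-hereditary too, and $k$ is one of its standard modules.

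Recall also from [D, Appendix] that a quasi-hereditary algebra has finite global dimension, and that $\Ext^i(\Delta(\lambda),\nabla(\mu))$ is $k$ if $i=0$ and $\lambda=\mu$, and zero otherwise. A module $N$ has a $\Delta$-filtration if and only if $\Ext^1(N,\nabla(\mu))=0$ for all $\mu$, and $\Delta(\mu)$ then occurs $\dim\Hom(N,\nabla(\mu))$ times. The dual statement holds for $\nabla$-filtrations. In particular, injective modules have $\nabla$-filtrations.

\section{Localization and extensions}

In this section and the next we assume that $[m]\ne0$. For $\lambda,\mu\in\Lambda_n$ we write
$$\lambda\sim\mu\quad\text{if}\quad[m+\tfrac{\lambda+\mu}2]=0.$$
For integral $m$ this says that $m+\lambda$ and $m+\mu$ are mirror images in a wall of the alcove geometry. It is not an equivalence relation.

The functor $F$ takes an injective resolution to a resolution by $\nabla$-filtered modules. Hence, if the $b_{n-2}$-module $N'$ has a $\Delta$-filtration, then
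\begin{equation}\label{adj}
\Ext^i_{b_n}(GN',N)\cong\Ext^i_{b_{n-2}}(N',FN).
\end{equation}
Our main tool is the following reduction to the Temperley--Lieb algebra.

\begin{lemma}\label{les}
For $n\ge2$ and every $b_n$-module $N$ there is a long exact sequence
$$
\cdots\to\Ext^i_{b_n}(L_+\oplus L_-,N)\to\Ext^i_{\TL_n}(k,N)\to\Ext^i_{\TL_{n-2}}(k,FN)\to\Ext^{i+1}_{b_n}(L_+\oplus L_-,N)\to\cdots
$$
\end{lemma}
\begin{proof}
Filter $\Delta_n(\mu)$ by the number $r$ of blobbed arcs, which the action of $\TL_n$ cannot increase. Cutting each blobbed arc into two propagating lines identifies the $r$th section with the standard $\TL_n$-module with $|\mu|+2r$ lines. So $\Delta_n(\mu)$ has a standard filtration over $\TL_n$, in which $k$ occurs once. Dually, injective $b_n$-modules have costandard filtrations over $\TL_n$. For $I_n=b_n\otimes_{\TL_n}k$ it follows that
\begin{equation}\label{shapiro}
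\Ext^i_{b_n}(I_n,N)\cong\Ext^i_{\TL_n}(k,N).
\end{equation}
Taking $N=\nabla_n(\mu)$, we see that $I_n$ has a $\Delta$-filtration in which each $\Delta_n(\mu)$ occurs once. In particular $\dim I_n=2^n$.

Let $v=1\otimes1\in I_n$, and let $v'=U_{n-1}\cdots U_1U_0v\in FI_n$. For $1\le i\le n-3$ we have $U_iU_{n-1}\cdots U_1=U_{n-1}\cdots U_1U_{i+2}$, and so $U_iv'=0$. Thus $v'$ defines a map $I_{n-2}\to FI_n$. The adjoint map $GI_{n-2}\to I_n$ has image $b_nv'=b_nU_1U_0v$. Its cokernel is spanned by $v$ and $U_0v$ and maps onto $L_+\oplus L_-$, so it equals $L_+\oplus L_-$. Since $G$ is right exact,
$$\dim GI_{n-2}\le\sum_{|\mu|<n}\dim\Delta_n(\mu)=2^n-2.$$
Therefore $0\to GI_{n-2}\to I_n\to L_+\oplus L_-\to0$ is exact. Now apply $\Hom(-,N)$ and use \eqref{adj} and \eqref{shapiro}.
\end{proof}

Let $\inv(w)$ be the number of pairs of positions in $w$ in which a $1$ precedes a $2$. Up to scalars, $\xi_\lambda=\sum_wq^{\inv(w)}w$ is the only vector of $M_n(\lambda)$ killed by $U_1,\dots,U_{n-1}$. Likewise $\eta_\lambda(w)=q^{\inv(w)}$ is the only $\TL_n$-linear map $M_n(\lambda)\to k$. The second half of the next lemma is a calculation from [RH, Lemma 2].

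\begin{lemma}\label{hom}
Let $|\lambda|<n$. Then $L_-$ is not a submodule of $M_n(\lambda)$, and $L_+$ is one if and only if $\lambda\sim n$. Similarly, $L_+$ is not a quotient of $M_n(\lambda)$, and $L_-$ is one if and only if $\lambda\sim-n$.
\end{lemma}
\begin{proof}
We have $\inv(1w)=\inv(w1)+n_2$ and $\inv(2w)=\inv(w2)-n_1$. So $q^{1-n}\Omega\xi_\lambda$ is obtained from $\xi_\lambda$ by multiplying the words ending in $1$ by $\lambda_1$, and those ending in $2$ by $\lambda_2q^{-2n_1}$. Since $g_i\xi_\lambda=q\xi_\lambda$, the vector $\xi_\lambda$ is an eigenvector of $X$ exactly when $[m+n_1]=0$, and the eigenvalue is then $\lambda_1$. In the same way, $\eta_\lambda(X(1w))=\lambda_1q^{-2n_2}\eta_\lambda(1w)$ and $\eta_\lambda(X(2w))=\lambda_2\eta_\lambda(2w)$. This gives the second statement.
\end{proof}

\begin{Thm}\label{std}
Let $\lambda,\mu\in\Lambda_n$.

a) The group $\Ext^i_{b_n}(\Delta_n(\mu),M_n(\lambda))$ is $k$ if $\mu=\lambda$ and $i=0$, or if $\mu>|\lambda|$, $\mu\sim\lambda$ and $i\in\{0,1\}$. Otherwise it is zero.

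b) The group $\Ext^i_{b_n}(M_n(\lambda),\nabla_n(\mu))$ is $k$ if $\mu=\lambda$ and $i=0$, or if $\mu<-|\lambda|$, $\mu\sim\lambda$ and $i\in\{0,1\}$. Otherwise it is zero.
\end{Thm}
\begin{proof}
We must compute $\Ext^i(\Delta_n(\mu),N)$ for $N=M_n(\lambda)$ and for $N=M_n(\lambda)^\circledast$. By \eqref{FM} and \eqref{adj} we may assume that $n=|\mu|$. If now $|\lambda|\ge n$, then $N$ is zero or costandard, and we are done. So let $|\lambda|<n$.

By [MR, Theorem 1], the permutation modules are tilting modules for the Temperley--Lieb algebra. Lemma \ref{les} therefore shows that $\Ext^i(L_\pm,N)=0$ for $i\ge2$, and it gives an exact sequence
\begin{equation}\label{four}
0\to\Hom(L_+\oplus L_-,N)\to k\to k\to\Ext^1(L_+\oplus L_-,N)\to0 .
\end{equation}
The Hom spaces are given by Lemma \ref{hom}. It remains to show that $\Ext^1(L_\pm,N)$ and $\Hom(L_\pm,N)$ have the same dimension for each sign separately.

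If $Q$ is an indeterminate over $k$, the Hom spaces vanish, and so the theorem holds over $k(Q)$ by \eqref{four}. Part a) then gives $M_n(\lambda)\cong\nabla_n(\lambda)$ over $k(Q)$. Both modules are defined and free over the local ring of $k[Q]$ at our given value of $Q$. Hence their reductions have the same composition factors, which reproves [RH, Theorem 3]. It follows that $\sum_i(-1)^i\dim\Ext^i(L_\pm,N)$ does not change if we replace $N$ by $\nabla_n(\lambda)$. So it is zero, as required.
\end{proof}

The criterion for $\Delta$- and $\nabla$-filtrations now gives the following. Over $\mathbb C$, compare [MDS] and [PS].

\begin{Cor}\label{iso}
Let $r=\min(n_1,n_2)$. Then
$$
M_n(\lambda)\cong\Delta_n(\lambda)\iff\prod_{j=0}^{r-1}[m-n_2+j]\ne0,\qquad
M_n(\lambda)\cong\nabla_n(\lambda)\iff\prod_{j=0}^{r-1}[m+n_1-j]\ne0 .
$$
\end{Cor}

We pass to the bounded derived category $D^b(b_n)$ of finite-dimensional modules. The derived functor $\mathbb LG$ is left adjoint to $F$, and $F\,\mathbb LG\cong\mathrm{id}$. Let $C(N)$ be the cone of $\mathbb LG\,FN\to N$. Its cohomology is killed by $F$. There are no extensions of positive degree between the modules $L_\pm$, so $C(N)$ is a direct sum of shifts of them. Since $FL_\pm=0$, we have $\Hom(C(N),L_\pm[i])=\Ext^i(N,L_\pm)$. Thus
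\begin{equation}\label{cone}
L_\pm[i]\text{ occurs in }C(N)\text{ with multiplicity }\dim\Ext^i(N,L_\pm).
\end{equation}

\begin{lemma}\label{ff}
Let $n\geq 2$, and suppose that $\Ext^*(N,L_+)=0$ and $\Ext^*(L_-,N')=0$. Then $F$ induces an isomorphism $\Ext^*_{b_n}(N,N')\cong\Ext^*_{b_{n-2}}(FN,FN')$.
\end{lemma}
\begin{proof}
By \eqref{cone}, $C(N)$ is a sum of shifts of $L_-$. So it has no nonzero maps to shifts of $N'$, and $\Ext^i(N,N')=\Hom(\mathbb LG\,FN,N'[i])=\Ext^i(FN,FN')$.
\end{proof}

By Theorem \ref{std}, $M_n(\lambda)$ satisfies the first hypothesis when $\lambda\ne n$, and the second when $\lambda\ne-n$. This yields its universal property.

\begin{Cor}
Let $|\lambda|<n$.

a) Up to isomorphism, $M_n(\lambda)$ is the only module $N$ with $FN\cong M_{n-2}(\lambda)$ and $\Ext^*(N,L_+)=0=\Ext^*(L_-,N)$.

b) The map $GFM_n(\lambda)\to M_n(\lambda)$ is bijective if $[m-n_2]\ne0$. Otherwise its kernel and its cokernel are both $L_-$. The same holds for $M_n(\lambda)^\circledast$, with $[m+n_1]$ and $L_+$.
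\end{Cor}
\begin{proof}
By Lemma \ref{ff}, $F$ is fully faithful on the modules that satisfy both vanishing conditions. This gives a). The kernel and cokernel in b) are $H^{-1}$ and $H^0$ of the cone, so b) follows from \eqref{cone} and Theorem \ref{std}.
\end{proof}

Part b) sharpens [RH, Lemma 2]. It also shows that the condition in [RH, Corollary 2] should read $n_1\not\equiv-m \pmod l$.

\begin{Thm}\label{exc}
The group $\Ext^i_{b_n}(M_n(\lambda),M_n(\mu))$ is $k$ if $\lambda=\mu$ and $i=0$, or if $\lambda>\mu$, $\lambda\sim\mu$ and $i\in\{0,1\}$. Otherwise it is zero. The modules $M_n(\lambda)$ generate $D^b(b_n)$ as a triangulated category, and hence form a full exceptional collection.
\end{Thm}
\begin{proof}
By Lemma \ref{ff} we may assume that $n=\max(|\lambda|,|\mu|)$. One of the two modules is then both standard and costandard. The formula follows from Theorem \ref{std}, since $n\not\sim-n$.

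Generation is clear for $n\le1$. For $n\geq2$, the subcategory generated by the $M_n(\lambda)$ contains $L_\pm$, and hence all cones $C(N)$. So it contains each $\mathbb LG\,M_{n-2}(\lambda)$, and by induction it contains the image of $\mathbb LG$. It therefore contains every $N$.
\end{proof}

\section{Verma modules and duality}

Let $\mathbf U$ be the $k$-algebra with orthogonal idempotents $1_\lambda$, $\lambda\in n+2\Z$, and with generators $\sE1_\lambda=1_{\lambda+2}\sE$ and $\sF^{(j)}1_\lambda=1_{\lambda-2j}\sF^{(j)}$, subject to $\sF^{(0)}=1$ and
\begin{equation}\label{rel}
\sF^{(i)}\sF^{(j)}=\genfrac[]{0pt}{}{i+j}{i}\sF^{(i+j)},\qquad
(\sE\sF^{(j)}-\sF^{(j)}\sE)1_\lambda=[m+\lambda-j]\,\sF^{(j-1)}1_\lambda .
\end{equation}
This is quantum $\mathfrak{sl}_2$ with weights shifted by $m-1$ and with divided powers on one side only, that is, the mixed quantum group of [Ga]. Let $\mathbf U'$ be its quotient by the $1_\nu$ with $\nu>n$. We define a truncated algebra and its Verma modules by
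$$
\mathbf U_n=\bigoplus_{\lambda,\mu\in\Lambda_n}1_\lambda\mathbf U'1_\mu,\qquad
\mathcal V_n(\mu)=\mathbf U_n1_\mu/\mathbf U_n\sE1_\mu .
$$
We connect $\mathbf U_n$ with $b_n$ through the tensor product of a dual Verma module and $V^{\otimes n}$. The action of $b_n$ on spaces of this kind is known from [ILZ] and [CGS]. In characteristic zero, Losev [L] has related category $\mathcal O$ for mixed quantum groups to affine Hecke categories by derived equivalences. Theorem \ref{verma} can be seen as a counterpart for $b_n$ in any characteristic.

\medskip
On $V$ let $\sE(2)=1$, $\sF(1)=2$, $\sE(1)=\sF(2)=0$ and $\sK(i)=q^{\wt(i)}i$. Let $Z$ have the basis $z_0,z_1,\dots$, with $z_{-1}=0$ and
$$
\sK z_j=q^{m-1-2j}z_j,\qquad \sE z_j=z_{j-1},\qquad \sF z_j=[j+1][m-1-j]z_{j+1}.
$$
On tensor products, $\sK$, $\sE$ and $\sF$ act by $\sK\otimes\sK$, $\sE\otimes\sK^{-1}+1\otimes\sE$ and $\sF\otimes1+\sK\otimes\sF$. By the $q$-binomial theorem, the operators $\sF^{(j)}=\sF^j/[j]!$ on $Z\otimes V^{\otimes n}$ are defined over $\Z[q^{\pm1},Q^{\pm1},\kappa^{-1}]$. So $Z\otimes V^{\otimes n}$ is a $\mathbf U'$-module over $k$, where $1_\lambda$ projects onto the span $\T_\lambda$ of the $z_j\otimes w$ with $\wt(w)-2j=\lambda$.

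The $U_i$ with $i\ge1$ act on $V^{\otimes n}$ and commute with $\mathbf U'$. Let $U_0$ act by the Casimir operator $\sF\sE+\kappa^{-2}(q\sK+q^{-1}\sK^{-1})$ of $Z\otimes V$, minus its value on $z_0\otimes1$. This also commutes with $\mathbf U'$. Write an element of $Z\otimes V^{\otimes n}$ as $x=\sum_jz_j\otimes(1\alpha_j+2\beta_j)$, with $\alpha_j=\alpha_j(x)$ and $\beta_j=\beta_j(x)$ in $V^{\otimes n-1}$. Then
\begin{equation}\label{cas}
U_0x=\sum_{j\ge1}\bigl(z_{j-1}\otimes2-q^j[j]\,z_j\otimes1\bigr)\bigl(q^{m-2j}\alpha_j-q^{-j}[m-j]\beta_{j-1}\bigr).
\end{equation}
The relations for $U_0^2$ and $U_1U_0U_1$ reduce to $q^{s-j}[j]+q^{-j}[s-j]=[s]$, with $s=m$ and $s=m-1$ respectively. So $\T=\bigoplus_{\lambda\in\Lambda_n}\T_\lambda$ carries commuting actions of $b_n$ and $\mathbf U_n$. We record that
\begin{equation}\label{comp}
\beta_0(U_0x)=-[m]\beta_0+q^{m-1}(q^{-1}\alpha_1+\beta_0),\qquad
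\alpha_0(\sE x)=\sK^{-1}(q^{-1}\alpha_1+\beta_0)+\sE\alpha_0 .
\end{equation}

\begin{lemma}\label{ker}
For $\lambda\in\Lambda_n$ there is an exact sequence of $b_n$-modules
$$0\to M_n(\lambda)\xrightarrow{\ \iota_\lambda\ }\T_\lambda\xrightarrow{\ \sE\ }\T_{\lambda+2}\to0,$$
where the $z_0$-component of $\iota_\lambda(w)$ is $w$.
\end{lemma}
\begin{proof}
We have $\sE(z_j\otimes w)=z_{j-1}\otimes\sK^{-1}w+z_j\otimes\sE w$. So $\sE$ is onto, and taking the $z_0$-component is a $\TL_n$-linear bijection from its kernel to $M_n(\lambda)$. On the kernel, \eqref{cas} and \eqref{comp} give $\alpha_0(U_0x)=0$ and $\beta_0(U_0x)=-[m]\beta_0-q^{m-1}\sK\sE\alpha_0$. This is the action of Lemma \ref{U0}, because $\sK\sE w=q\sum_{w=u2u'}q^{\wt(u)}u1u'$.
\end{proof}

\begin{lemma}\label{acyclic}
Let $\lambda,\mu\in\Lambda_n$. Then $\Ext^i(M_n(\mu),\T_\lambda)=0$ for $i>0$. The space $H_\lambda=\Hom(M_n(\mu),\T_\lambda)$ is zero if $\lambda>\mu$, and has the basis $\sF^{(j)}\iota_\mu$ if $\lambda=\mu-2j\le\mu$.
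\end{lemma}
\begin{proof}
By Lemma \ref{ker}, $\T_\lambda$ has a filtration in which each $M_n(\nu)$ with $\nu\ge\lambda$ occurs once. Theorem \ref{exc} then settles the case $\lambda\ge\mu$. For $\lambda<\mu$ it shows that $\Ext^i$ vanishes for $i\ge2$, and that $\dim H_\lambda-\dim\Ext^1=1$. The $z_0$-component of $\sF^{(j)}\iota_\mu(w)$ is the sum, with nonzero coefficients, of all words obtained by changing $j$ letters $1$ of $w$ into $2$. So $\sF^{(j)}\iota_\mu\ne0$, and it suffices to prove that $\dim H_\lambda\le1$. We use induction on $n$.

If $\mu=n$, then $H_\lambda$ consists of the vectors $\sum_i\gamma_iz_i\otimes\xi_{\lambda+2i}$ that are killed by $U_0$. By \eqref{cas}, $\gamma_{i-1}=0$ implies $\gamma_i=0$. So such a vector is determined by $\gamma_0$.

If $\mu<n$ and $\lambda>-n$, then Lemma \ref{ff} applies. Since $F\T_\lambda$ is the module $\T_\lambda$ for $b_{n-2}$, we are done by induction.

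Finally let $\mu<n$ and $\lambda=-n$. There is an exact sequence
$$0\to\Hom(M_n(\mu),L_-)\to H_{-n}\xrightarrow{\ \sE\ }H_{2-n},$$
and we already know that $H_{2-n}$ is spanned by $\sF^{(j-1)}\iota_\mu$. We may assume that the first term is nonzero, so that $\eta_\mu U_0=-[m]\eta_\mu$. Let $f\in H_{-n}$. The coefficient of $z_0\otimes2^n$ in $f$ is $\TL_n$-linear, and hence is a multiple of $\eta_\mu$. So $\beta_0(U_0x)=-[m]\beta_0(x)$ for all $x$ in the image of $f$. Since $\alpha_0$ vanishes on $\T_{-n}$, we get $\alpha_0(\sE x)=0$ from \eqref{comp}. But $\alpha_0$ does not vanish on the image of $\sF^{(j-1)}\iota_\mu$. Hence $\sE f=0$, and $\dim H_{-n}\le1$.
\end{proof}

\begin{Thm}\label{verma}
The action on $\T$ gives an isomorphism $\mathbf U_n\cong\End_{b_n}(\T)$. The functor
$$\mathbb R\!\Hom_{b_n}(-,\T):D^b(b_n)^{\rm op}\to D^b(\mathbf U_n)$$
is an equivalence, and it takes $M_n(\mu)$ to $\mathcal V_n(\mu)$.
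\end{Thm}
\begin{proof}
By \eqref{rel}, $1_\lambda\mathbf U_n1_\mu$ is spanned by the monomials $\sF^{(a)}1_\nu\sE^b$, one for each $\nu\in\Lambda_n$ with $\nu\ge\lambda,\mu$. By Lemmas \ref{ker} and \ref{acyclic}, their number is $\dim\Hom(\T_\mu,\T_\lambda)$. They also act independently. Indeed, given a nontrivial combination, take the least $b$ that occurs and restrict to the kernel of $\sE^{b+1}$ in $\T_\mu$. The other terms vanish there, while $\sE^b$ maps this kernel onto $\iota_\nu M_n(\nu)$, on which $\sF^{(a)}$ is nonzero. This proves the first statement.

By the same lemmas, $\T$ has no self-extensions of positive degree. By Lemma \ref{ker} and Theorem \ref{exc}, its summands generate $D^b(b_n)$. The same is then true of $\T^\circledast$. Since $b_n$ has finite global dimension, $\T^\circledast$ is a tilting complex, and $\mathbb R\!\Hom(\T^\circledast,-)$ is a derived equivalence by [Ri]. Our functor is its composite with $\circledast$. Finally, Lemma \ref{acyclic} shows that $1_\mu\mapsto\iota_\mu$ defines a map $\mathcal V_n(\mu)\to\Hom(M_n(\mu),\T)$ which takes the spanning set $\{\sF^{(j)}1_\mu\}$ to a basis.
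\end{proof}

\begin{Rem}
If $\mu\sim\mu-2j$, then $\sE\sF^{(j)}\iota_\mu=0$ by \eqref{rel}. So $\sF^{(j)}:M_n(\mu)\to M_n(\mu-2j)$ is $b_n$-linear. Over $\mathbb C$ such maps were found in [PS]. By Theorem \ref{exc}, they form a basis of $\End_{b_n}(V^{\otimes n})$ together with the projections onto the $M_n(\mu)$.
\end{Rem}

\section{Alcove geometry and folded paths}

We turn to the submodules of $M=M_n(\lambda)$. If $[m]\neq 0$ and $[m+j]$ vanishes for at most one integer $j$, then $M$ is standard or costandard by Corollary \ref{iso}. Its structure is then known from [MS], [CGM]. From now on we assume that $q^2$ has finite order $l\ge3$ and that $Q^2$ is a power of $q^2$. Replacing $Q$ by $-Q$ only changes the sign of $X$, so we may take $m$ to be an integer with $0\le m<l$. The value $m=0$ is now allowed. Put $y=m+\lambda$.

\medskip
Let $\Gamma$ be the set of triples $(a,b,N)$ with
$$
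a\in\{\lfloor m/l\rfloor,\lceil m/l\rceil\},\quad b\in\{\lfloor y/l\rfloor,\lceil y/l\rceil\},\quad N\in|b-a|+2\Z_{\ge0},\quad |m-al|+Nl+|y-bl|\le n,
$$
together with one more element $\emptyset$ if $0<m<l$ and $0<y<l$. Let $P(a,b,N)$ be the $k$-span of the words $v_{\eps_1}\cdots v_{\eps_N}$ with $\eps_i=\pm1$ and $\sum\eps_i=b-a$. Let $P(\emptyset)=k$. We make $P$ into a quiver representation by the following \emph{arrows}, each of which is present whenever both its ends lie in $\Gamma$.
\begin{enumerate}
\item[(A1)] The cups $P(a,b,N)\to P(a,b,N+2)$ insert $v_+v_--v_-v_+$ at a given place. The caps go the other way, and replace two given adjacent letters $v_\eps v_{\eps'}$ by the scalar $\eps$ if $\eps\ne\eps'$, and by $0$ otherwise.
\item[(A2)] The map $P(0,b,N)\to P(1,b,N+1)$ is $u\mapsto v_-u$. The map $P(0,b,N)\to P(1,b,N-1)$ is $v_+u\mapsto u$, $v_-u\mapsto0$.
\item[(A3)] The map $P(a,b,N)\to P(a,b+1,N+1)$ is $u\mapsto uv_+$. The map $P(a,b,N)\to P(a,b+1,N-1)$ is $uv_-\mapsto u$, $uv_+\mapsto0$.
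\item[(A4)] The maps $P(0,0,0)\to P(\emptyset)\to P(1,1,0)$ are the identity of $k$.
\end{enumerate}

In this section we find $P$ inside $M$. We use a deformed seminormal form, as in [HM]. The operators that appear are modelled on the Khovanov--Lauda--Rouquier generators of [BK], and the use of paths for $b_n$ follows [MW] and [PR].

\medskip
We identify a word of $M$ with the path $\pi=(\pi_0=m,\pi_1,\dots,\pi_n=y)$ in $\Z$ that goes up for each $1$ and down for each $2$. A path is \emph{lower} than $\pi$ if it has smaller $\sum_r\pi_r$. If $\pi$ has a peak or a valley at time $r$, then $s_r\pi$ is obtained by exchanging steps $r$ and $r+1$. The \emph{walls} are the multiples of $l$. Let $d(\pi)$ be the number of up-steps of $\pi$ that end on a wall.

Let $\OO=k[[t]]$, with fraction field $\KK$. Let $M_\OO\subset M_\KK$ be the permutation modules for the parameters $q,(1+t)\lambda_1,\lambda_2$, so that $M=M_\OO/tM_\OO$. Let $B\subset\End(M_\KK)$ be the $\OO$-algebra generated by $X$ and the $g_r$. Put
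$$
c_r(\pi)=\begin{cases}\kappa^{-1}q^{r-1+\pi_{r-1}}(1+t)&\text{if step $r$ goes up,}\\ \kappa^{-1}q^{r-1-\pi_{r-1}}&\text{if step $r$ goes down,}\end{cases}
\qquad
\sigma(\rho)=\frac{q\rho-q^{-1}}{\rho-1}.
$$
With $x=\pi_{r-1}$, the ratio $\rho=c_{r+1}(\pi)/c_r(\pi)$ is $(1+t)q^{2x}$ at a valley, the inverse of this at a peak, and $q^2$ if $\pi$ goes straight at time $r$.

\begin{lemma}\label{semi}
The space $M_\KK$ has a basis $\{f_\pi\}$ with
$$X_rf_\pi=c_r(\pi)f_\pi,\qquad (g_r+q^{-1})f_\pi=\sigma(\rho)(f_\pi+f_{s_r\pi}),$$
where $f_{s_r\pi}$ is omitted if $\pi$ goes straight at time $r$. Moreover, $\pi$ is a unit of $\OO$ times $t^{d(\pi)}f_\pi$, plus a $\KK$-combination of lower $f_{\pi'}$.
\end{lemma}
\begin{proof}
The lowest path $\pi^0=2^{n_2}1^{n_1}$ satisfies $X_r\pi^0=c_r(\pi^0)\pi^0$. This is [RH, Lemma 4], whose proof works for any $\lambda_1,\lambda_2$. At a valley we have $g_r\pi=s_r\pi$. Recall that
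$$X_{r+1}g_r=g_rX_r+\kappa X_{r+1},\qquad X_rg_r=g_rX_{r+1}-\kappa X_{r+1},$$
and that the other $X_i$ commute with $g_r$. By induction, $X_r\pi$ is $c_r(\pi)\pi$ plus lower paths. The $c_r$ separate the paths, so there is a unique joint eigenvector $f'_\pi$ equal to $\pi$ plus lower paths. By the same relations, $(g_r+q^{-1}-\sigma(\rho))f'_\pi$ lies in the joint eigenspace with $c_r$ and $c_{r+1}$ exchanged. So it is zero if $\pi$ goes straight, and it is $f'_{s_r\pi}$ at a valley.

Define $f_\pi$ by $f'_\pi=t^{d(\pi^0)}\prod\sigma((1+t)q^{2x})\,f_\pi$. The product is over the squares between $\pi^0$ and $\pi$, and $x$ is the height of the centre of the square. The formula for $g_r$ now holds at valleys. At peaks it follows from $(g_r+q^{-1})^2=[2](g_r+q^{-1})$ and $\sigma(\rho)+\sigma(\rho^{-1})=[2]$. Finally, the valuation of $\sigma((1+t)q^{2x})$ is $1$ if $x+1$ is a wall, $-1$ if $x$ is a wall, and $0$ otherwise. In each case it equals $d(s_r\pi)-d(\pi)$.
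\end{proof}

The \emph{fold} of $\pi$ is the path $p$ in $[0,l]$ for which $p_r$ is the distance from $\pi_r$ to $2l\Z$. The times at which $p$ is on a wall are its \emph{contacts}. If there are none, then $p=\pi$, and we say that $p$ has type $\emptyset$. Otherwise the contacts cut $p$ into \emph{pieces}: an initial and a final piece, possibly of length zero, and the excursions between consecutive contacts. An excursion is a \emph{return} if it ends on the wall where it began, and a \emph{crossing} otherwise. A return of length two is called \emph{short}.

The \emph{type} of $p$ is $(a,b,N)$, where $al$ and $bl$ are the first and last walls visited by $\pi$, and $N$ is the number of crossings. It depends only on $p$, because adjacent walls have different folds. The types that occur are exactly the elements of $\Gamma$. Indeed, $|m-al|+Nl+|y-bl|$ is the least length of a path of type $(a,b,N)$. It has the parity of $n$, and the path can be lengthened by short returns.

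Give each excursion of $\pi$ the sign of its first step. The paths with fold $p$ then correspond to the choices of signs in which the signs of the crossings add up to $b-a$. We write $f_\pi$ as a tensor, with a factor $v_\eps$ for each crossing of sign $\eps$ and a factor $\delta_\eps$ for each return of sign $\eps$. Let $A_\OO\subset\KK\delta_+\oplus\KK\delta_-$ be the lattice with basis
$$\one=\delta_++\delta_-,\qquad\omega=t\delta_+,$$
and let $A=A_\OO/tA_\OO$. Note that $\eps t\delta_\eps$ has image $\omega$ in $A$ for both signs $\eps$. Let $A_p$ be the tensor product of one copy of $A$ for each return of $p$, and let $P(p)$ be the space attached to the type of $p$.

If $p_{r-1}=p_{r+1}$ is not a wall, we may \emph{flip} $p$ at time $r$, by replacing $p_r$ with the other neighbour of $p_{r-1}$. Since $l\ge3$, a flip creates a contact, deletes a contact, or leaves the contacts unchanged. We only consider flips whose result is again the fold of a path from $m$ to $y$. This is automatic if the first wall, the last wall and the number of crossings are unchanged.

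\begin{lemma}\label{model}
There is a decomposition $M=\bigoplus_pP(p)\otimes A_p$ such that the image of $b_n$ in $\End_k(M)$ is generated by the projections $e_p$ onto the summands and by the following operators.

a) Certain operators $1\otimes\phi$ on the summands. For each short return, the algebra they generate contains all endomorphisms of the corresponding factor $A$.

b) One operator $\alpha\otimes\phi:P(p)\otimes A_p\to P(p')\otimes A_{p'}$, with $\phi\ne0$, for each flip $p\to p'$. If the flip preserves the type, then $\alpha=1$. In that case $\phi$ is injective if a contact is created, surjective if one is deleted, and bijective otherwise. If the flip changes the type, then $\alpha$ is the arrow that inserts or deletes the crossings concerned, or the arrow (A4), or zero if there is no arrow in that direction.
\end{lemma}
\begin{proof}
Put $h(p)=(a+b+N)/2$ for type $(a,b,N)$, and $h(p)=0$ for type $\emptyset$. Let
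$$\mathcal L=\bigoplus_pt^{h(p)}P_\OO(p)\otimes A_{p,\OO}\subset M_\KK ,$$
where $P_\OO(p)$ is the $\OO$-span of the sign words and $A_{p,\OO}$ is the tensor power of $A_\OO$. We shall list generators of $B$, check that they preserve $\mathcal L$, and compute them modulo $t$. At the end we show that $\mathcal L=M_\OO$.

For a step from $x$ in direction $\eps$, the number $q^{\eps x}$ is invariant under reflection in the walls, and $q^x\ne q^{-x}$ unless $x$ is a wall. So two paths have the same $c_r$ modulo $t$, for all $r$, exactly when they have the same fold. Since $\OO$ is complete, the algebra $\OO[X_1,\dots,X_n]\subset B$ contains the projection $e_p$ onto the span of the $f_\pi$ with fold $p$. Thus $B$ is generated by the $e_p$, the $X_re_p$ and the $e_{p'}g_re_p$.

Call a diagonal operator on $e_pM_\KK$ \emph{tame} if its entries are units of $\OO$, are congruent modulo $t$, and depend on the sign of at most one excursion. A tame operator preserves $e_p\mathcal L$. Modulo $t$ it has the form $1\otimes\phi$ with $\phi$ invertible. Each $X_re_p$ is tame.

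Suppose that steps $r$ and $r+1$ form a short return. Then $g_r$ preserves $e_pM_\KK$, and $g_r+q^{-1}$ acts on the corresponding factor by $\one\mapsto[2]\one$ and $\omega\mapsto\gamma\one$. Here $\gamma=t\sigma((1+t)^{-1})$ is a unit. Modulo $t$, the operator $X_r$ is a nonzero multiple of $\one\mapsto\one+\omega$, $\omega\mapsto\omega$. These two operators generate $\End(A)$. In all other cases $\rho\not\equiv1$ modulo $t$, so $e_p(g_r+q^{-1})e_p=\sigma(X_{r+1}X_r^{-1})e_p$ lies in $\OO[X_1,\dots,X_n]$ and is not needed as a generator. This accounts for a).

For $p'\ne p$, the operator $e_{p'}g_re_p$ is zero unless $p'$ is the flip of $p$ at time $r$. It sends $f_\pi$ to $\sigma(\rho)f_{s_r\pi}$, or to zero if $\pi$ goes straight through a wall at time $r$. If the contacts are unchanged, then so are the signs, and the operator is tame under the resulting identification of the two summands.

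Otherwise one of the two folds has a contact at time $r$. The two pieces that meet there merge into one piece of the other fold. Let $\eps=+$ if the path is above the wall in question at times $r\pm1$, and $\eps=-$ if it is below. For the deletion we have $\rho\equiv q^2$, so $\sigma(\rho)\equiv[2]$ modulo $t$. For the creation we have $\rho=(1+t)^{-\eps}q^{-2}$, so $\sigma(\rho)\equiv\eps t/\kappa$ modulo $t^2$. Let $j$ be the value of $h$ on the fold with the contact, minus its value on the other fold. The possibilities are as follows.
$$
\begin{array}{c|l|c|c|c}
&\text{pieces meeting at the contact}&\text{with contact}&\text{without}&j\\ \hline
1&\text{return, return}&\delta_\eps\,\delta_\eps&\delta_\eps&0\\
2&\text{return, crossing}&\delta_\eps\,v_\eps&v_\eps&0\\
3&\text{crossing, return}&v_{-\eps}\,\delta_\eps&v_{-\eps}&0\\
4&\text{initial, return; or return, final}&\delta_\eps&1&0\\
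5&\text{crossing, crossing}&v_{-\eps}\,v_\eps&\delta_{-\eps}&1\\
6&\text{initial, crossing}&v_\eps&1&(1-\eps)/2\\
7&\text{crossing, final}&v_{-\eps}&1&(1-\eps)/2\\
8&\text{initial, final}&1&1&(1-\eps)/2
\end{array}
$$
In rows 4, 6, 7 and 8 the fold determines $\eps$. We now absorb the factors $t^{h}$ and ignore a tame factor attached to the merged piece. The deletion $D$ then sends the entry with the contact to $t^j$ times the entry without it, and kills the other sign patterns. The creation $C$ goes back, with coefficient $\eps t^{1-j}$. Both leave the other tensor factors alone.

In row 1 we get
\begin{gather*}
D(\one\otimes\one)=\one,\qquad D(\one\otimes\omega)=D(\omega\otimes\one)=\omega,\qquad D(\omega\otimes\omega)=t\omega,\\
C(\one)=\omega\otimes\one+\one\otimes\omega-t\,\one\otimes\one,\qquad C(\omega)=\omega\otimes\omega .
\end{gather*}
In the other rows, $\mathcal L$ is preserved because $t\delta_\pm\in A_\OO\subset\OO\delta_++\OO\delta_-$. Modulo $t$ the operators are as follows.
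\begin{itemize}
\item In rows 2--4, $C$ inserts a factor $\omega$, and $D$ applies the functional $\one\mapsto1$, $\omega\mapsto0$.
\item In row 5, $D$ applies a cap and inserts $\omega$, and $-C$ applies that functional and inserts a cup.
\item In rows 6--8, only $D$ survives if $\eps=+$, and only $C$ survives if $\eps=-$. Up to sign, the survivors are the arrows (A2), (A3) and (A4).
\end{itemize}
The type is preserved exactly in rows 1--4, so this accounts for b).

It remains to identify $\mathcal L$. We get a basis of it from the $t^{h(p)}f_\pi$ by replacing each $\delta_+$ by $\one$ and each $\delta_-$ by $t\delta_-$. Now $h(p)$ is $a$ plus the number of positive crossings, and so $d(\pi)$ is $h(p)$ plus the number of negative returns. Hence the basis element for $\pi$ is $t^{d(\pi)}f_\pi$ plus lower terms. In particular $\pi^0\in\mathcal L$. Since $\pi^0$ generates $M_\OO$, we have $M_\OO\subset\mathcal L$. By Lemma \ref{semi}, this inclusion has a triangular matrix with units on the diagonal. So $M_\OO=\mathcal L$.
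\end{proof}

\section{The submodule lattice}

We keep the assumptions of the previous section. A subrepresentation of $P$ is a family of subspaces $W(\gamma)\subset P(\gamma)$, $\gamma\in\Gamma$, that is stable under the arrows (A1)--(A4). We write $W(p)$ for the subspace attached to the type of $p$.

\begin{Thm}\label{lattice}
Over any field, $W\mapsto\bigoplus_pW(p)\otimes A_p$ is an isomorphism from the lattice of subrepresentations of $P$ onto the lattice of submodules of $M_n(\lambda)$.
\end{Thm}
\begin{proof}
By Lemma \ref{model} the sum is a submodule, and the map clearly preserves and reflects inclusions. We must show that every submodule $M'$ has this form.

\medskip
\emph{Step 1. We have $e_pM'=W_p\otimes A_p$ for some subspace $W_p\subset P(p)$.}
It suffices to show that $1\otimes\End(A_p)$ lies in the image of $b_n$. This is trivial for type $\emptyset$. For the other types, define the \emph{base} of a piece to be the wall where it starts, or for the initial piece the wall where it ends. A \emph{bump} is a time $r$ such that none of $r-1,r,r+1$ is a contact, and the distance to the base has a strict local maximum at $r$.

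Flipping at a bump can only create a contact with the base, so it preserves the type. It also decreases the sum of the distances to the base, taken over all times that are not contacts. We use induction on this sum. If $p$ has no bumps, then all its returns are short, and we use Lemma \ref{model} a). Otherwise let $p\to p'$ be the flip at a bump. It gives an injection $\phi:A_p\to A_{p'}$, and the reverse flip gives a surjection $\phi':A_{p'}\to A_p$. The claim follows from $\phi'\End(A_{p'})\phi=\End(A_p)$.

\medskip
\emph{Step 2. The space $W_p$ depends only on the type of $p$.}
By Lemma \ref{model} b), it is unchanged by flips that preserve the type. So it suffices to connect any two folds of the same type by such flips. Two folds of type $\emptyset$ are both connected to their pointwise minimum by lowering peaks.

For the other types we first remove all bumps. All returns are then short, and all other pieces are monotone. Suppose that a crossing is followed by a return. Deleting the contact between them gives a crossing of length $l+2$. Removing its bumps gives a short return followed by a monotone crossing. In this way all returns can be moved in front of all crossings, and the resulting fold is determined by its type.

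\medskip
\emph{Step 3. The resulting family $W(\gamma)$ is stable under the arrows.}
Since $\phi\ne0$ in Lemma \ref{model} b), it suffices to see that each arrow comes from a flip. For (A1)--(A3), take the end of the arrow with the larger $N$, and a shortest path of that type. The two pieces concerned meet at a contact. Extend the path to length $n$ by adding short returns at a different contact, which exists because $N\ge1$. For (A4), take a shortest path with a single contact, and extend it by oscillating inside $[1,l-1]$. In each case the deletion or the creation of the chosen contact gives the arrow.
\end{proof}

No arrow decreases $a$ or $b$. So $M_n(\lambda)$ has a filtration with one section $M^{a,b}$ for each of the at most four pairs $(a,b)$ that occur, and one more simple section if $\emptyset\in\Gamma$. The submodules of $M^{a,b}$ correspond to the families $W(a,b,N)$ that are stable under cups and caps.

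\begin{Cor}\label{perm}
Suppose that $\operatorname{char}k\ne2$ or $a\ne b$, and let $N$ be maximal with $(a,b,N)\in\Gamma$. Then $M^{a,b}$ has the same submodule lattice as the permutation module of $k\mathfrak S_N$ on the subsets of size $(N+b-a)/2$.
\end{Cor}
\begin{proof}
That permutation module is $P(a,b,N)$. The cups and caps satisfy the Temperley--Lieb relations up to sign, and a cap followed by the cup at the same place is $1-(i,i+1)$. So the composites of cups and caps from $P(a,b,N)$ to itself span the image of $k\mathfrak S_N$. Hence the top members of the stable families are exactly the $\mathfrak S_N$-submodules.

A cup followed by an adjacent cap is $-1$, and a cup followed by the cap at the same place is $2$. Under our hypothesis, each $P(a,b,N')$ is therefore a retract of $P(a,b,N)$ by means of cups and caps. So a stable family is determined by its top member.
\end{proof}

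Fix $q$ and $m$, and take $y=bl$ and $n=m+Nl$, where $N\in|b|+2\Z_{\ge0}$. The sections $M^{0,b}$ then show that in odd characteristic the lattice of every two-row permutation module occurs. When these modules are semisimple, the answer becomes purely combinatorial. For $k=\mathbb C$ the following is due to Pinet and Saint-Aubin [PS].

\begin{Cor}
Suppose that $\operatorname{char}k$ is zero, or larger than every $N$ that occurs in $\Gamma$. Then the submodules of $M_n(\lambda)$ correspond to the subsets of $\Gamma$ that are closed under the arrows (A2)--(A4).
\end{Cor}
\begin{proof}
Let $\zeta_N$ be the sum of all words in $P(a,b,N)$. It is killed by the caps. By inserting cups, it generates the Specht module for the partition $(\frac{N'+N}2,\frac{N'-N}2)$ in each $P(a,b,N')$ with $N'\ge N$. By Young's rule, $P(a,b,N')$ is the direct sum of these pairwise non-isomorphic simple modules. So the families stable under (A1) correspond to the subsets of $\Gamma$.

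By the branching rule, an arrow (A2) or (A3) maps the family generated by $\zeta_N$ into the sum of those generated by $\zeta_{N-1}$ and $\zeta_{N+1}$. Each of the two is reached when it exists. Indeed, deleting a letter sends $\zeta_N$ to $\zeta_{N-1}$, and inserting a letter gives a vector whose symmetrization is a nonzero multiple of $\zeta_{N+1}$. The arrows (A4) are isomorphisms between one-dimensional spaces, and the result follows.
\end{proof}

For example, let $l=4$, $m=2$, $n=14$ and $\lambda=-2$. In characteristic zero, $M_{14}(-2)$ has length four, with the diagram
$$(0,0,0)\longrightarrow(1,0,1)\longleftarrow(0,0,2)\longrightarrow(1,0,3),$$
and its submodule $M^{1,0}$ is the direct sum of two simple modules. In characteristic three, Corollary \ref{perm} shows that $M^{1,0}$ is uniserial of length three, like the natural permutation module of $\mathfrak S_3$.

\end{document}
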